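\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}\def\SS{\mathbb S}\def\QQ{\mathbb Q}
\def\dd{\,\mathrm d}\def\ii{\mathrm i}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\be{\mathbf e}\def\bg{\mathbf g}\def\bp{\mathbf p}
\def\br{\mathbf r}\def\bs{\mathbf s}\def\bt{\mathbf t}\def\bu{\mathbf u}\def\bv{\mathbf v}
\def\bw{\mathbf w}\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}
\def\bxi{\bm\xi}\def\bet{\bm\eta}\def\bl{\bm\lambda}\def\bep{\bm\epsilon}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{\bfseries The expected $f$-vector of random points on a spherical wedge}
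\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choose $n$ independent uniform points in the intersection of $j$ half-spheres of $\SS^d$. For two orthogonal half-spheres, the expected facet number of their spherical convex hull is known to grow like a multiple of $\log n$, but the factor was not known for $d\ge3$. We compute it in closed form, and do the same for faces of every dimension and wedges of every opening angle. We also determine how the second term depends on the angle, with error $O(n^{-1}\log n)$. For every $j\le d$ we give an explicit integral for the leading constants. They are rational polynomials in $\pi^2$ for odd $j$, and rational combinations of multiple zeta values for even $j$.
\end{abstract}

\section{Introduction}

Write $f_k$ for the number of $k$-dimensional faces. For the convex hull of $n$ independent uniform points in a $d$-dimensional polytope, $\EE f_k$ grows like a multiple of $(\log n)^{d-1}$. This is due to R\'enyi and Sulanke \cite{RS} in the plane, to B\'ar\'any and Buchta \cite{BB} for vertices and facets, and to Reitzner \cite{R} in general. On a half-sphere, by contrast, $\EE f_k$ has a finite limit \cite{BHRS,KMTT}, which Kabluchko \cite{K1} computed for all $d$ and $k$.

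Besau, Gusakova, Reitzner, Sch\"utt, Th\"ale and Werner \cite{W} proposed a model between these two. (A Euclidean family with a similar purpose is studied in \cite{BGT}.) Take $j$ linear half-spaces of $\RR^{d+1}$ with linearly independent normals, and put
\[
\SS^d_{j,+}=\SS^d\cap H_1^+\cap\dots\cap H_j^+ .
\]
Let $K_n^{(s,j)}$ be the spherical convex hull of $n$ independent uniform points in this set. Let $K^{(s,j)}_{\eta_\gamma}$ be that of a Poisson process of intensity $\gamma$ on it. They conjectured that $\EE f_{d-1}(K_n^{(s,j)})\sim c_{d,j}(\log n)^{j-1}$, and that the angles affect only the error term. Their main theorem states that for $j=2$ and a right angle
\begin{equation}\label{old}
\EE f_{d-1}(K_n^{(s,2)})=c_{d,2}(\log n)(1+o(1)),\qquad c_{d,2}=\tfrac1d\,2^{d-1}\omega_{d-1}A_d,
\end{equation}
and likewise for the Poisson model. Here $\omega_m$ is the surface area of $\SS^{m-1}$, and $A_d$ is an expected random determinant, which they evaluated only for $d=2$.

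Our aim is to determine the constants, for the whole $f$-vector. Throughout, $2\le j\le d$ and $0\le k\le d-1$. The constants have the form
\begin{equation}\label{cdef}
c_{d,j,k}=\sum_{i=1}^{d-1}\binom{i}{d-1-k}\,\bar h_{j,i},
\end{equation}
where the numbers $\bar h_{j,i}>0$ also depend on $d$. In this notation $c_{d,j}=c_{d,j,d-1}$.

Let $D_i=W_1U_1+\dots+W_iU_i$, where the $U_l$ are uniform on $[0,1]$, the vector $(W_1,\dots,W_i)$ is uniform on the probability simplex, and all are independent. Let $D'_{d-i}$ be a copy of $D_{d-i}$ independent of $D_i$.

\begin{theorem}\label{T1}
Let the wedge $\SS^d_{2,+}$ have opening angle $\alpha\in(0,\pi)$. Then
\begin{align*}
\EE f_k(K_n^{(s,2)})&=c_{d,2,k}\log\frac{n\sin\alpha}{\alpha}+b_{d,k}+O\Big(\frac{\log n}{n}\Big),\\
\EE f_k(K_{\eta_\gamma}^{(s,2)})&=c_{d,2,k}\log\frac{\gamma\,\omega_{d+1}\sin\alpha}{2\pi}+b_{d,k}+O\Big(\frac{\log\gamma}{\gamma}\Big).
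\end{align*}
The number $b_{d,k}$, given in \eqref{bdef}, does not depend on $\alpha$, and $c_{d,2,k}$ is given by \eqref{cdef} with
\begin{equation}\label{hD}
\bar h_{2,i}=2\binom di\frac{(d-1)!}{(i-1)!\,(d-i-1)!}\,\EE|D_i-D'_{d-i}|.
\end{equation}
In particular, the constant for the vertices is $c_{d,2,0}=(d-1)(3d+2)/6$.
\end{theorem}

The numbers \eqref{hD} have a closed form. With $(v)_d=v(v+1)\cdots(v+d-1)$, define $p_l,q_l\in\QQ[s,t]$ by the partial fraction expansion
\[
\frac{(v+s)_d(v+t)_d}{(v)_d}=\sum_{l=0}^dp_lv^l+\sum_{l=0}^{d-1}\frac{q_l}{v+l},
\]
and put
\[
S(v)=\sum_{l=0}^dp_l\frac{B_{l+1}(v+1)}{l+1}+\sum_{l=0}^{d-1}q_l\,\psi(v+l+1).
\]
Here $B_l$ are the Bernoulli polynomials and $\psi=\Gamma'/\Gamma$. Square brackets denote Taylor coefficients.

\begin{theorem}\label{T2}
For $1\le i\le d-1$,
\[
\bar h_{2,i}=\frac4d\,[s^it^{d-i}]\ \frac{\sin\pi s\,\sin\pi t}{\pi\sin\pi(s-t)}\,\big(S(-t)-S(-s)\big).
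\]
Hence $c_{d,2,k}$ is a linear combination, with coefficients in $\QQ[\pi^2]$, of $1$ and the values $\zeta(r)$ for odd $r$ with $3\le r\le d-2$.
\end{theorem}

Since $\bar h_{2,i}=\bar h_{2,d-i}$, the following table determines all leading constants for $d\le5$. By \eqref{old} it gives, for example, $A_3=11/(4\pi)$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
d&\bar h_{2,1}&\bar h_{2,2}&c_{d,2}\\\hline
2&\frac43&&\frac43\\
3&\frac{11}3&\frac{11}3&\frac{22}3\\
4&7&\frac{106}3-\frac85\pi^2&\frac{148}3-\frac85\pi^2\\
5&\frac{34}3&\frac{428}3-\frac{548}{45}\pi^2+32\zeta(3)&308-\frac{1096}{45}\pi^2+64\zeta(3)
\end{array}
\]

For general $j$ we need a rational function. Given $1\le i\le d-1$, let $\epsilon_l=1$ for $l\le i$ and $\epsilon_l=-1$ for $i<l\le d$. For $\br\in\RR^d$ put
\[
\phi_l=\prod_{l'\ne l}\frac1{r_{l'}-\epsilon_l\epsilon_{l'}r_l},\qquad
F=\sum_{l\le i}\phi_l,\qquad G=\sum_{l\le i<l'}\frac{\phi_l\phi_{l'}}{(r_l+r_{l'})^2}.
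\]
Let $R_{j,i}(\br)$ be the coefficient of $y$ in the sum of the principal minors of order $j-1$ of the matrix $\diag(r_l^2-1)\,\nabla^2(F+yG)$, where $\nabla^2$ is the Hessian.

\begin{theorem}\label{T3}
For $2\le j\le d$ and arbitrary angles,
\[
\EE f_k(K_n^{(s,j)})\sim c_{d,j,k}(\log n)^{j-1},\qquad \EE f_k(K_{\eta_\gamma}^{(s,j)})\sim c_{d,j,k}(\log\gamma)^{j-1},
\]
where $c_{d,j,k}$ is given by \eqref{cdef} with
\begin{equation}\label{hR}
\bar h_{j,i}=\frac{2\,j^{d-j+1}}{d\,(j-1)}\binom di\int_{(1,\infty)^d}R_{j,i}(\br)\prod_{l=1}^d(r_l^2-1)^{j/2-1}\dd\br .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] For odd $j$, $c_{d,j,k}$ is a rational polynomial in $\pi^2$ of degree at most $d/2$. It is obtained from \eqref{hR} by finitely many residue computations.
\item[(ii)] For even $j$, $c_{d,j,k}$ is a rational linear combination of $1$ and multiple zeta values of weight at most $d$.
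\item[(iii)] For $j=3$ the facet constant is
\[
c_{d,3}=\frac{d(d-2)}{32\,\pi^{3/2}}\Big(\frac{3\pi}2\Big)^d\bigg(\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac d2+1)}\bigg)^{3}.
\]
\end{itemize}
\end{theorem}

The case $k=d-1$ contains the growth rate conjectured in \cite{W}, and Theorem \ref{T1} gives the predicted dependence on the angle for $j=2$. Two things are not achieved. We evaluate $b_{d,k}$ only for $d=2$. For $j\ge3$, apart from (iii), we do not have a single closed expression like that of Theorem \ref{T2}.

As in \cite{BHRS,W}, we count facets with a Blaschke--Petkantschin formula. To reach the lower-dimensional faces we sort the facets by their index in a line shelling. This is the classical description of the $h$-vector \cite[Chapter 8]{Z}; see \cite{WW} for a related use with probability distributions. Gaussian coordinates make the distribution of the index computable. The variables $D_i$ are Dirichlet means, and our treatment of them is an instance of the Cifarelli--Regazzoni identity \cite{CR,P}. Residues were used for arithmetic statements about random polytopes in \cite{K2}. Part (ii) rests on a theorem of Brown \cite{Br}.

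Section \ref{S2} sets up the model. The proofs take four steps, Sections \ref{S3}--\ref{S6}. Two analytic computations are placed in the appendix.

\section{Preliminaries}\label{S2}

Constants $c,C>0$ and implied constants may depend on $d$ and on the half-spaces. We write $\ind(\bl)$ for the number of positive coordinates of $\bl$, and $|\bxi|_1$ for the $\ell_1$-norm. The letter $g$ denotes a standard normal variable, $\varphi_d$ the standard Gaussian density on $\RR^d$, and $\chi_r$ the length of a standard Gaussian vector in $\RR^r$. Recall that $\EE\chi_r=\sqrt{2\pi}\,\omega_r/\omega_{r+1}$.

For a submersion $\Phi$, the symbol $\delta(\Phi(\bx))\dd\bx$ denotes the surface measure on $\{\Phi=0\}$ divided by $\sqrt{\det(D\Phi\,D\Phi^\top)}$. By the coarea formula it obeys the usual rules for substitution and iterated integration.

Put $m=d+1-j\ge1$. The cone over $\SS^d_{j,+}$ is the orthogonal sum of an $m$-dimensional subspace and the positive hull of linearly independent unit vectors $\bv_1,\dots,\bv_j$. A uniform point of $\SS^d_{j,+}$ is the direction of a standard Gaussian vector conditioned on this cone. Face numbers of a positive hull are unchanged by invertible linear maps and by positive rescaling of the generators. We may therefore study the positive hull $C_n$ of $n$ independent copies of $(\bxi,\bg)\in\RR^j_+\times\RR^m$. Here $\bg$ is standard Gaussian, and $\bxi$ is independent of $\bg$ with density
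\[
\rho\,e^{-q(\bxi)/2},\qquad q(\bxi)=\|\xi_1\bv_1+\dots+\xi_j\bv_j\|^2 .
\]
For $j=2$ we have $q=\xi_1^2+2\xi_1\xi_2\cos\alpha+\xi_2^2$ and $\rho=(\sin\alpha)/\alpha$.

Let $\bp=((1,\dots,1),0)$ and $\bp'=((j,j-1,\dots,1),0)$. Let $n\ge d+1$, and consider a facet of $C_n$ with generators $\bx_1,\dots,\bx_d$ and inner normal $\bz$. Its linear hull contains
\begin{equation}\label{w}
(\bz\cdot\bp)\,\bp'-(\bz\cdot\bp')\,\bp=\lambda_1\bx_1+\dots+\lambda_d\bx_d .
\end{equation}
Almost surely, any $d-1$ sample points together with $\bp,\bp'$ are linearly independent, so no $\lambda_l$ vanishes. We call $\ind(\bl)$ the \emph{index} of the facet, and let $h_i$ be the number of facets of index $i$.

\begin{lemma}\label{Lh}
$\EE f_k(K_n^{(s,j)})=\sum_{i=0}^d\binom i{d-1-k}\EE h_i+O(e^{-cn})$.
\end{lemma}

\begin{proof}
With positive probability, $\bp$ is interior to the positive hull of $d+1$ sample points. Splitting the sample into blocks shows that $\bp$ is interior to $C_n$ except with probability $O(e^{-cn})$. All counts are $O(n^d)$, so we may assume that it is.

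Then $\{\by:\by\cdot\bx\ge0\text{ on }C_n,\ \by\cdot\bp=1\}$ is a simple $d$-polytope. Its $(d-1-k)$-faces correspond to the $k$-faces of $K_n^{(s,j)}$, and its vertices are the facet normals $\bz$. The edges at $\bz$ have directions $\by_l$ with $\by_l\cdot\bp=0$ and $\by_l\cdot\bx_{l'}=\mathbf 1\{l=l'\}$. Multiplying \eqref{w} by $\by_l$ gives $\by_l\cdot\bp'=\lambda_l$. So the index is the number of edges at $\bz$ along which $\by\cdot\bp'$ increases. Each face has exactly one minimal vertex for this function, and a vertex of index $i$ is minimal in exactly $\binom ir$ faces of dimension $r$.
\end{proof}

\section{Proof of the theorems, Step 1: Reduction}\label{S3}

Let $\Xi$ be a $j\times d$ matrix of rank $j$ with columns $\bxi_1,\dots,\bxi_d$, and let $\bw\in\RR^j\setminus\{0\}$. Append $m-1$ independent standard Gaussian rows to $\Xi$ to obtain a square matrix $X$, and set
\[
\Lambda_i(\Xi;\bw)=\omega_m(2\pi)^{-d/2}\,\EE\big[|\det X|\,\mathbf 1\{\ind(X^{-1}(\bw,0))=i\}\big].
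\]
This depends only on the direction of $\bw$, and for invertible $A$
\begin{equation}\label{cov}
\Lambda_i(A\Xi;A\bw)=|\det A|\,\Lambda_i(\Xi;\bw),\qquad \Lambda_i(\Xi;-\bw)=\Lambda_{d-i}(\Xi;\bw),
\end{equation}
the second identity holding for almost all $\Xi$. For $\ba\in\RR^j$ define
\[
P(\ba)=\PP(g>\ba\cdot\bxi),\qquad Q_\ba(\bxi)=q(\bxi)+(\ba\cdot\bxi)^2,\qquad w_\nu(\ba)=\sum_{\mu=1}^j(\mu-\nu)a_\mu,
\]
\[
\Psi_i(\ba)=\int_{\RR_+^{j\times d}}e^{-\frac12\sum_lQ_\ba(\bxi_l)}\Lambda_i(\Xi;\bw(\ba))\dd\Xi .
\]

\begin{lemma}\label{LBP}
We have $\rho^d\int_{\RR^j}\sum_i\Psi_i(\ba)\dd\ba=2$ and
\begin{equation}\label{BP}
\EE h_i=\binom nd\rho^d\int_{\RR^j}(1-P(\ba))^{n-d}\,\Psi_i(\ba)\dd\ba .
\end{equation}
\end{lemma}

\begin{proof}
The linear Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW} says that Lebesgue measure on $(\RR^{d+1})^d$ equals $\frac12\nabla_d\dd\bx_1\cdots\dd\bx_d\dd\bz$. Here $\bz\in\SS^d$, the $\bx_l$ range over $\bz^\perp$, and $\nabla_d$ is the volume of the parallelotope they span. Summing over the two possible inner normals removes the factor $\frac12$.

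Write $\bz=(\ba,-\bu)/\sqrt{1+\|\ba\|^2}$ with $\bu\in\SS^{m-1}$, so that $\mathrm d\bz=(1+\|\ba\|^2)^{-(d+1)/2}\dd\ba\dd\bu$. The points of $\bz^\perp$ are $(\bxi,(\ba\cdot\bxi)\bu+\bg')$ with $\bg'\in\bu^\perp$. In the coordinates $(\bxi,\bg')$, each $\mathrm d\bx_l$ and also $\nabla_d$ acquire a factor $\sqrt{1+\|\ba\|^2}$. The measure thus becomes
\[
|\det X|\prod_l\mathrm d\bxi_l\dd\bg_l'\dd\ba\dd\bu,
\]
where $X$ has columns $(\bxi_l,\bg'_l)$.

The density of a sample point at such a position is $\rho(2\pi)^{-1/2}e^{-Q_\ba(\bxi)/2}\varphi_{m-1}(\bg')$. Each remaining point lies on the inner side with probability $1-P(\ba)$. The vector \eqref{w} is a positive multiple of $(\bw(\ba),0)$. Integrating over $\bu$ gives \eqref{BP}. The same computation without the remaining points counts both normals, and gives the first claim.
\end{proof}

\begin{lemma}\label{LL}
With $M=\Xi\Xi^\top$ we have
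\begin{equation}\label{tot}
\sum_i\Lambda_i(\Xi;\bw)=2(2\pi)^{-j/2}\sqrt{\det M}.
\end{equation}
If $\Xi'$ consists of the first $j-1$ rows of $\Xi$, if $\bs$ is the last row, and if $M'=\Xi'\Xi'^\top$, then
\begin{equation}\label{Lam}
\Lambda_i(\Xi;\be_j)=2\det M'\int_{\RR^d}\delta(\Xi'\bl)\,(\bs\cdot\bl)_+\mathbf 1\{\ind\bl=i\}\,\varphi_d(\bl)\dd\bl .
\end{equation}
\end{lemma}

\begin{proof}
Gram--Schmidt orthogonalisation of the rows gives $\EE|\det X|=\sqrt{\det M}\prod_{r=1}^{m-1}\EE\chi_r$. The product equals $2(2\pi)^{(m-1)/2}/\omega_m$, and \eqref{tot} follows.

The space $N=\ker\Xi'$ has dimension $m$. Project the Gaussian rows to $N$. Let $V$ be the $(m-1)$-volume they span, and let $\bm\theta\in N$ be a unit normal to them, with random sign. By rotation invariance, $\bm\theta$ is uniform on the unit sphere of $N$ and independent of $V$. Also $\EE V=\prod_{r=2}^m\EE\chi_r$, and
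\[
|\det X|=\sqrt{\det M'}\,V\,|\bs\cdot\bm\theta|,\qquad X^{-1}(\be_j,0)=\bm\theta/(\bs\cdot\bm\theta).
\]
Hence the expectation in $\Lambda_i$ equals $2\sqrt{\det M'}\,\EE V\,\EE[(\bs\cdot\bm\theta)_+\mathbf 1\{\ind\bm\theta=i\}]$. Replacing $\bm\theta$ by a standard Gaussian vector in $N$ multiplies the last factor by $\EE\chi_m$. Collecting constants,
\[
\Lambda_i=2\sqrt{\det M'}\int_N(\bs\cdot\bl)_+\mathbf 1\{\ind\bl=i\}\varphi_d(\bl)\dd\bl,
\]
which is \eqref{Lam}.
\end{proof}

We now define the constants by
\begin{equation}\label{hdef}
\bar h_{j,i}=\frac{\Psi_i^\infty}{d\,(j-1)!\,\mu_j^d},\qquad
\Psi_i^\infty=\int_{\RR_+^{j\times d}}e^{-\frac12\sum_l|\bxi_l|_1^2}\Lambda_i(\Xi;\be_1-\be_2)\dd\Xi,
\end{equation}
where
\[
\mu_j=\int_{\RR^j_+}\PP(g>|\bxi|_1)\dd\bxi=\frac{\EE g_+^j}{j!}=\frac1{j\,2^{j/2}\Gamma(j/2)} .
\]
They are finite by \eqref{tot}. Permuting coordinates shows that any $\be_\nu-\be_\mu$ with $\nu\ne\mu$ may replace $\be_1-\be_2$, and that $\Psi_i^\infty=\Psi_{d-i}^\infty$. Since $\be_1-\be_2$ has coordinate sum zero, $\Psi_0^\infty=\Psi_d^\infty=0$. Steps 2 and 3 prove the asymptotic formulas with these constants, and Step 4 evaluates them.

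\section{Proof of the theorems, Step 2: Two terms for the wedge}\label{S4}

Let $j=2$. Write $a_\nu=\sinh\tau_\nu$ and $\kappa=e^{-\tau_1-\tau_2}$.

The direction of $(\xi_1\bv_1+\xi_2\bv_2,g)$ is uniform on a lune of area $2\alpha$. The event $g>\ba\cdot\bxi$ cuts from it a triangle with angle $\alpha$ between sides $\theta_1,\theta_2$, where $\cot\theta_\nu=a_\nu$, that is, $\tan(\theta_\nu/2)=e^{-\tau_\nu}$. Such a triangle has area $2\arg(1+\tan\frac{\theta_1}2\tan\frac{\theta_2}2\,e^{\ii\alpha})$. Therefore
\begin{equation}\label{P}
P(\ba)=\frac1\alpha\arg(1+\kappa e^{\ii\alpha})=\rho\kappa+O(\kappa^2)
\end{equation}
is a smooth increasing function of $\kappa$ alone. Fix a small $\kappa_0$. By Lemma \ref{LBP}, the region $\kappa\ge\kappa_0$ contributes $O(e^{-cn})$ to \eqref{BP}.

For $\tau\in\RR$ let $Z_\tau=\{(t,s):s>0,\ t>s\sinh\tau\}$ and
\[
I_i(\tau)=\int_{Z_\tau^d}e^{-\frac12\sum_l\|\bxi_l\|^2}\Lambda_i(\Xi;\be_2)\dd\Xi,\qquad
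J_i(\tau)=2^de^{d\tau}\cosh\tau\,\big(I_i(\tau)+I_{d-i}(\tau)\big).
\]
These functions do not involve $\alpha$.

\begin{lemma}\label{LJ}
For $\kappa<\kappa_0$ and $\tau_1\le\tau_2$ we have $\Psi_i(\ba)=(1+O(\kappa))\,a_2^{-d-1}I_i(\tau_1)$, uniformly in $\ba$. For $\tau_2\le\tau_1$ the same holds with $a_1^{-d-1}I_{d-i}(\tau_2)$. Moreover, $J_i(\tau)=2d\,\bar h_{2,i}+O(e^{-2\tau})$ as $\tau\to\infty$, and $J_i(\tau)=O(e^{(d-1)\tau})$ as $\tau\to-\infty$.
\end{lemma}

\begin{proof}
The function $\Lambda_i$ is non-negative and homogeneous in $\Xi$, and the domains are cones. So if the quadratic form in the exponent changes by a factor $1+O(\kappa)$ throughout the domain, then so does the integral.

Let $\tau_1\le\tau_2$. Then $e^{-2\tau_2}\le\kappa$. The map $\bxi\mapsto(t,s)=(\ba\cdot\bxi,\xi_1)$ sends the open quadrant onto $Z_{\tau_1}$ and has determinant $-a_2$. It sends $\bw(\ba)=(a_2,-a_1)$ to $a_2\be_2$. By \eqref{cov} it suffices to show that $\xi_1\xi_2$ and $\xi_2^2$ are $O(\kappa)(s^2+t^2)$.

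The largest eigenvalue of the form $s(t-a_1s)$ is $\frac12e^{-\tau_1}$, so
\[
\xi_1\xi_2=\frac{s(t-a_1s)}{a_2}\le\frac{e^{-\tau_1}}{2a_2}(s^2+t^2)\le C\kappa(s^2+t^2).
\]
If $a_1\ge0$, then $\xi_2^2\le t^2/a_2^2\le C\kappa t^2$. If $a_1<0$, then $\xi_2\le a_2^{-1}\cosh\tau_1\sqrt{s^2+t^2}\le C\kappa\sqrt{s^2+t^2}$. This proves the first claim.

For $\tau_2\le\tau_1$ take $s=\xi_2$. Then $\bw(\ba)$ is sent to $-a_1\be_2$, which replaces $i$ by $d-i$.

For large $\tau$ substitute $(t,s)=(\xi_1+\xi_2,\xi_1/\sinh\tau)$ in $I_i$. This gives
\[
I_i(\tau)=(1+O(e^{-2\tau}))(\sinh\tau)^{-d-1}\Psi_i^\infty,
\]
and $4^d\Psi_i^\infty=d\,\bar h_{2,i}$ because $\mu_2=\frac14$. The last claim holds because $I_i$ is bounded, by \eqref{tot}.
\end{proof}

By the lemma, the integral
\[
\beta_i=\frac1d\int_\RR\big(J_i(\tau)-2d\,\bar h_{2,i}\mathbf 1\{\tau>0\}\big)\dd\tau
\]
converges, and
\[
\int_{-\infty}^{\frac12\log(1/\kappa)}J_i(\tau)\dd\tau=d\Big(\bar h_{2,i}\log\frac1\kappa+\beta_i+O(\kappa)\Big).
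\]
For $\tau_1\le\tau_2$ we have
\[
a_2^{-d-1}\dd\ba=(1+O(\kappa))\,2^de^{d\tau_1}\cosh\tau_1\,\kappa^{d-1}\dd\tau_1\dd\kappa,\qquad \tau_1\le\tfrac12\log\tfrac1\kappa,
\]
and symmetrically for $\tau_2\le\tau_1$. Adding the two halves of \eqref{BP} gives
\[
\EE h_i=d\binom nd\rho^d\int_0^{\kappa_0}(1-P)^{n-d}\kappa^{d-1}\Big(\bar h_{2,i}\log\frac1\kappa+\beta_i+O\Big(\kappa\log\frac1\kappa\Big)\Big)\dd\kappa+O(e^{-cn}).
\]
By \eqref{P} we can use $P$ as the variable, and extend its range to $(0,1)$ at exponentially small cost:
\[
\EE h_i=\int_0^1d\binom ndP^{d-1}(1-P)^{n-d}\Big(\bar h_{2,i}\log\frac\rho P+\beta_i+O\Big(P\log\frac2P\Big)\Big)\dd P+O(e^{-cn}).
\]
The weight is the beta density with parameters $d$ and $n-d+1$. Under it, $-\log P$ has mean $\psi(n+1)-\psi(d)$, and $P\log(2/P)$ has mean $O(n^{-1}\log n)$. Lemma \ref{Lh} now gives the first expansion in Theorem \ref{T1}, with
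\begin{equation}\label{bdef}
b_{d,k}=\sum_{i=0}^d\binom i{d-1-k}\beta_i-\psi(d)\,c_{d,2,k}.
\end{equation}

\begin{remark}\rm
For $d=2$, \eqref{tot} gives $\sum_iI_i(\tau)=\theta-\sin\theta$, where $\cot\theta=\sinh\tau$. With $x=e^\tau$,
\[
\sum_i\int_{-\infty}^TJ_i\dd\tau=8\int_0^{e^T}\big((1+x^2)\operatorname{arccot}x-x\big)\dd x=\tfrac{16}3T+\tfrac{64}9+o(1).
\]
So $b_{2,1}=\frac{32}9-\frac43\psi(2)$, and the expected number of edges is
\[
\tfrac43\Big(\log\frac{n\sin\alpha}\alpha+\gamma_{\rm E}\Big)+\tfrac{20}9+O\Big(\frac{\log n}n\Big),
\]
where $\gamma_{\rm E}$ is Euler's constant.
\end{remark}

\section{Proof of the theorems, Step 3: General $j$ and the Poisson model}\label{S5}

For $\ba\in\RR^j$ put
\[
T=\max\{1,-a_1,\dots,-a_j\},\qquad \hat a_\nu=\max\{1,a_\nu/T\},\qquad V=(\hat a_1\cdots\hat a_j)^{-1}.
\]

\begin{lemma}\label{Lb}
$P(\ba)\ge cV$ and $\Psi_i(\ba)\le C\,V^{d+1}T^{-d-1}$.
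\end{lemma}

\begin{proof}
If $T=1$, then $\ba\cdot\bxi\le j$ on the box $\prod_\nu[0,1/\hat a_\nu]$. If $T=-a_\mu>1$, replace the $\mu$-th side of the box by $[j,j+1]$; then $\ba\cdot\bxi\le0$ on it. In both cases the box has volume $V$ and lies in $[0,j+1]^j$. This proves the first bound.

Substitute $\eta_\nu=\hat a_\nu\xi_\nu$ and $\tilde a_\nu=\min\{a_\nu,T\}$, so that $\ba\cdot\bxi=\tilde\ba\cdot\bet$. Since $\tilde a_\nu=T$ whenever $\hat a_\nu>1$, and $|\tilde a_\nu|\le T$ always,
\[
\sum_{\hat a_\nu>1}\eta_\nu\le|\ba\cdot\bxi|+\sum_{\hat a_\nu=1}\xi_\nu .
\]
Hence $Q_\ba(\bxi)\ge c(\|\bet\|^2+(\tilde\ba\cdot\bet)^2)$. Apply \eqref{tot} and extend the integration to $\RR^{j\times d}$. A linear substitution then gives $\Psi_i\le CV^{d+1}(1+\|\tilde\ba\|^2)^{-(d+1)/2}$. Finally, $1+\|\tilde\ba\|^2\ge T^2$.
\end{proof}

For $n\ge2d$, the integrand in \eqref{BP}, including the factor in front, is thus at most
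\begin{equation}\label{maj}
C(nV)^de^{-cnV}\,V\,T^{-d-1}.
\end{equation}
We will use that for $r\ge1$
\begin{equation}\label{logint}
\int_{\RR_+^r}(ne^{-|\bu|_1})^d\exp(-cne^{-|\bu|_1})\dd\bu\sim\frac{(d-1)!}{c^d}\,\frac{(\log n)^{r-1}}{(r-1)!},
\end{equation}
as one sees by integrating first over $|\bu|_1=\text{const}$.

Fix a large $K$. We show that two regions contribute only $O_K((\log n)^{j-2})$ to \eqref{BP}.

The first region is $\min_\nu a_\nu\le K$. Split it according to the integer $p\ge0$ with $2^p\le T<2^{p+1}$ and the set $I=\{\nu:a_\nu>K2^{p+1}\}$, which has at most $j-1$ elements. For $\nu\notin I$ we have $|a_\nu|\le K2^{p+1}$. Also $V$ is comparable to $\prod_{\nu\in I}2^p/a_\nu$, with constants depending on $K$ but not on $p$. Substitute $a_\nu=2^pe^{u_\nu}$ for $\nu\in I$. By \eqref{maj} and \eqref{logint}, the piece contributes $O_K(2^{p(j-d-1)}(\log n)^{j-2})$. This is summable in $p$ because $j\le d$.

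The second region consists of the $\ba\in(K,\infty)^j$ for which some ratio $a_\nu/a_\mu$, $\nu\ne\mu$, lies in $[1/K,K]$. In the variables $u_\nu=\log a_\nu$, its section at $|\bu|_1=v$ has measure $O_K((1+v)^{j-2})$. So \eqref{maj} gives the same bound.

Outside these regions $V=1/(a_1\cdots a_j)$. We have $a_\nu w_\nu(\ba)=\sum_\mu(\mu-\nu)a_\mu a_\nu$, and the product of the two largest coordinates dominates these sums. So the direction of $\diag(\ba)\bw(\ba)$ is within $O(1/K)$ of that of some $\be_\nu-\be_\mu$. For almost all $\Xi$, the function $\Lambda_i(\Xi;\cdot)$ is continuous at these vectors, because almost surely no coordinate of $X^{-1}(\be_\nu-\be_\mu,0)$ vanishes.

Substitute $\eta_\nu=a_\nu\xi_\nu$ and apply dominated convergence, using \eqref{tot}. Uniformly outside the two regions,
\[
P(\ba)=\rho\mu_jV(1+o(1)),\qquad\Psi_i(\ba)=V^{d+1}(\Psi_i^\infty+o(1))\qquad\text{as }K\to\infty.
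\]
For fixed $c'>0$ with $c'<K^j$, the computation behind \eqref{logint} gives
\[
\binom nd\int_{(K,\infty)^j}(1-c'V)^{n-d}V^{d+1}\dd\ba\sim\frac{(\log n)^{j-1}}{d\,(j-1)!\,c'^{\,d}},
\]
and removing the second region does not change this. Letting $n\to\infty$ and then $K\to\infty$, we obtain $\EE h_i/(\log n)^{j-1}\to\bar h_{j,i}$. With Lemma \ref{Lh} this is the first asymptotic formula of Theorem \ref{T3}.

In the Poisson model the number $N$ of points is Poisson distributed, with mean $\bar n$ equal to $\gamma$ times the measure of $\SS^d_{j,+}$. Given $N$, we have the binomial model. The event $|N-\bar n|>\bar n/2$ contributes $O(e^{-c\bar n})$, since $f_k\le N^d$. On its complement $\log N=\log\bar n+O(1)$. The conditional mean of $\log N$ there is $\log\bar n+O(1/\bar n)$, by Taylor expansion. Both Poisson formulas follow, since $\bar n=\gamma\omega_{d+1}\alpha/(2\pi)$ for $j=2$.

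\section{Proof of the theorems, Step 4: Evaluation of the constants}\label{S6}

Let $1\le i\le d-1$. The map $\bxi\mapsto(\bxi',s)$, with $\bxi'=(\xi_1+\xi_2,\xi_3,\dots,\xi_j)$ and $s=\xi_1$, preserves volume and sends $\be_1-\be_2$ to $\be_j$. By \eqref{cov} and \eqref{Lam},
\begin{equation}\label{Pinf}
\Psi_i^\infty=2\iint e^{-\frac12\sum_l|\bxi_l|_1^2}\det M'\;\delta\Big(\sum_l\lambda_l\bxi'_l\Big)\Big(\sum_l\lambda_ls_l\Big)_+\mathbf 1\{\ind\bl=i\}\varphi_d(\bl)\dd\bl\dd\Xi .
\end{equation}
By symmetry we may give $\bl$ the signs $\bep=(\epsilon_1,\dots,\epsilon_d)$ and multiply by $\binom di$.

\subsection{Two half-spheres}

Write $\bxi_l=t_l(U_l,1-U_l)$. Under the weight in \eqref{Pinf}, the $t_l$ are distributed like $\chi_2$, the $U_l$ are uniform, and all are independent. We have $\det M'=\|\bt\|^2$, and the remaining $\bl$-integral depends on $\bt$ only through its direction. So $\det M'$ can be replaced by its mean $2d$.

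The product of a standard normal variable and an independent $\chi_2$ has characteristic function $1/(1+v^2)$, hence density $\frac12e^{-|y|}$. With $y_l=|\lambda_l|t_l$ we get
\[
\Psi_i^\infty=4d\binom di2^{-d}\int_{\RR_+^d}e^{-|\by|_1}\delta(\bep\cdot\by)\,\EE\Big(\sum_l\epsilon_ly_lU_l\Big)_+\dd\by .
\]
The first $i$ and the last $d-i$ coordinates of $\by$ have a common sum $x$. After division by $x$ they are uniform on two simplices. The integral therefore equals
\[
\int_0^\infty\frac{x^{d-1}e^{-2x}\dd x}{(i-1)!(d-i-1)!}\;\EE(D_i-D'_{d-i})_+=\frac{2^{-d-1}(d-1)!}{(i-1)!(d-i-1)!}\,\EE|D_i-D'_{d-i}|,
\]
because both variables have mean $\frac12$. Since $\bar h_{2,i}=4^d\Psi_i^\infty/d$, this is \eqref{hD}.

For $x\in[0,1]$ we have $\EE|U_1-x|=\frac14+(x-\frac12)^2$. Also $\operatorname{Var}D_{d-1}=1/(6d)$. Hence
\[
c_{d,2,0}=\bar h_{2,d-1}=2d(d-1)\Big(\frac14+\frac1{6d}\Big)=\frac{(d-1)(3d+2)}6,
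\]
and Theorem \ref{T1} is proved.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $L_i(x)=\frac1\pi\operatorname{Im}(\log\frac x{1-x}+\ii\pi)^i$. Then
\[
L_i(1-x)=(-1)^{i-1}L_i(x),\qquad\sum_{i\ge1}L_i(x)\frac{s^i}{i!}=\frac{\sin\pi s}\pi\Big(\frac x{1-x}\Big)^s .
\]
For a polynomial $f$, the Hermite--Genocchi and Cauchy formulas for the divided difference of $f$ at $U_1,\dots,U_i$ give
\[
\frac{\EE f^{(i-1)}(D_i)}{(i-1)!}=\EE\,\frac1{2\pi\ii}\oint\frac{f(z)\dd z}{\prod_l(z-U_l)}=\frac1{2\pi\ii}\oint f(z)\log^i\frac z{z-1}\dd z=\int_0^1fL_i\dd x .
\]
In the last step the contour is collapsed onto $[0,1]$.

Apply this in each of two variables. By approximation in $C^{d-2}([0,1]^2)$, the resulting identity extends to $f(x,y)=(x-y)^{d-2}|x-y|$, for which
\[
\partial_x^{i-1}\partial_y^{d-i-1}f=(-1)^{d-i-1}(d-1)!\,|x-y|.
\]
Replace $y$ by $1-y$, and use the symmetry $(x,y)\mapsto(1-x,1-y)$. Then \eqref{hD} becomes
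\[
\bar h_{2,i}=4\binom di\int_0^1\!\!\int_0^1(x+y-1)_+^{d-1}L_i(x)L_{d-i}(y)\dd x\dd y .
\]
With $X=x/(1-x)$ and $Y=y/(1-y)$ this reads
\[
\bar h_{2,i}=4\,d!\,[s^it^{d-i}]\,\frac{\sin\pi s\sin\pi t}{\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{(XY-1)_+^{d-1}X^sY^t}{(1+X)^{d+1}(1+Y)^{d+1}}\dd X\dd Y .
\]
Let $s\ne t$ be small, and insert the Mellin inversion formula and the beta integral
\[
(r-1)_+^{d-1}=\frac{(d-1)!}{2\pi\ii}\int_{\operatorname{Re}v=1/2}\frac{r^{v+d-1}}{(v)_d}\dd v,\qquad
\int_0^\infty\frac{X^{s+v+d-1}\dd X}{(1+X)^{d+1}}=\frac{\pi\,(v+s)_d}{d!\,\sin\pi(v+s)} .
\]
The triple integral converges absolutely because $d\ge2$. Since $S(v)-S(v-1)=(v+s)_d(v+t)_d/(v)_d$, we obtain
\[
\bar h_{2,i}=\frac4d\,[s^it^{d-i}]\,\frac{\sin\pi s\sin\pi t}{2\pi\ii}\int_{\operatorname{Re}v=1/2}\frac{S(v)-S(v-1)}{\sin\pi(v+s)\sin\pi(v+t)}\dd v .
\]
The denominator has period $1$ and grows exponentially in $|\operatorname{Im}v|$. The function $S$ is holomorphic of polynomial growth for $|\operatorname{Re}v|\le\frac12$. Shifting the term with $S(v-1)$ turns the integral into one around this strip. The residues at $-s$ and $-t$ add up to $(S(-t)-S(-s))/(\pi\sin\pi(s-t))$. This is the stated formula.

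The generating function is the product of $(S(-t)-S(-s))/(s-t)$ and a power series over $\QQ[\pi^2]$ that is divisible by $st$. Each $q_l$ is also divisible by $st$. For $r\ge2$, the coefficient of $v^{r-1}$ in $\psi(v+l+1)$ is $\pm\zeta(r)$ plus a rational number, and the constant terms cancel. So $\zeta(r)$ enters only in total degree at least $r+2$, which proves the last assertion.
\end{proof}

\subsection{Any number of half-spheres}

For $x>0$ and $p\ge2$ we have
\begin{equation}\label{bes}
\int_0^\infty\lambda^{-p}e^{-x^2/(2\lambda^2)}\varphi_1(\lambda)\dd\lambda=\frac1{2^{p/2}\Gamma(p/2)}\int_1^\infty e^{-xr}(r^2-1)^{p/2-1}\dd r .
\end{equation}
Indeed, both sides equal $x^{-(p-1)/2}K_{(p-1)/2}(x)/\sqrt{2\pi}$, by the standard integrals for the Bessel function \cite[10.32.8, 10.32.10]{DLMF}.

In \eqref{Pinf} substitute $\bet_l=|\lambda_l|\bxi_l$. By the Cauchy--Binet formula,
\[
\det M'=\sum_{|I|=j-1}\det(\bet'_l:l\in I)^2\prod_{l\in I}\lambda_l^{-2}.
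\]
Integrate out $\lambda_l$ by \eqref{bes}, with $p=j+2$ for $l\in I$ and $p=j$ otherwise. This gives
\begin{equation}\label{Pr}
\Psi_i^\infty=2\binom di(j\mu_j)^d\int_{(1,\infty)^d}\prod_l(r_l^2-1)^{j/2-1}\sum_{|I|=j-1}E_I(\br)\prod_{l\in I}\frac{r_l^2-1}j\dd\br,
\end{equation}
where
\[
E_I(\br)=\int_{\RR_+^{j\times d}}e^{-\sum_lr_l|\bet_l|_1}\det(\bet'_l:l\in I)^2\,\delta\Big(\sum_l\epsilon_l\bet'_l\Big)\Big(\sum_l\epsilon_l\eta_{l,1}\Big)_+\dd\bet .
\]

We compute $E_I$ row by row. Let $\by_1,\dots,\by_j\in\RR^d_+$ be the rows of the matrix $(\bet_1,\dots,\bet_d)$, and put
\[
f(x)=\int_{\RR^d_+}e^{-\br\cdot\by}\delta(\bep\cdot\by-x)\dd\by .
\]
The two-sided Laplace transform of $f$ is $\prod_l(r_l+\epsilon_lv)^{-1}$. For distinct $r_l$ and $x\ge0$, partial fractions give
\[
f(x)=\sum_{l\le i}\phi_le^{-r_lx},\qquad f(-x)=\sum_{l>i}\phi_le^{-r_lx}.
\]
Apart from the determinant, the integrand of $E_I$ is a product of weights. Each of $\by_3,\dots,\by_j$ carries a weight of mass $f(0)=F$, with second-moment matrix $\nabla^2F$. The pair $(\by_1,\by_2)$ carries a weight of mass $\int_0^\infty xf(x)f(-x)\dd x=G$, under which $\by_1+\by_2$ has second-moment matrix $\nabla^2G$.

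Suppose the rows of a square matrix are integrated independently, with second-moment matrices $N_1,\dots,N_r$. By the Leibniz formula, the squared determinant then integrates to the coefficient of $x_1\cdots x_r$ in $\det\sum_\nu x_\nu N_\nu$. Hence
\[
E_I=(j-2)!\,[y]\det\big(\nabla^2(F+yG)\big)_{I\times I}.
\]
Together with \eqref{Pr} and \eqref{hdef}, this proves \eqref{hR}.

Each $E_I$ is non-negative. Their sum is positive, because the rows range over an open cone in $\bep^\perp$, which has dimension $d-1\ge j-1$. So \eqref{hR} converges absolutely and $\bar h_{j,i}>0$. The integral representations show that $F$ and $G$ are smooth on $(0,\infty)^d$, so the factors $r_l-r_{l'}$ cancel from their denominators. Thus $R_{j,i}$ is a rational function over $\QQ$ whose denominator is a product of factors $r_l+r_{l'}$ with $l\le i<l'$.

\emph{Odd $j$.} Put $r_l=\cosh u_l$ and $z_l=\epsilon_le^{u_l}$. Then $(r_l^2-1)^{j/2-1}\dd r_l=\sinh^{j-1}u_l\dd u_l$ has an even density, so the integral in \eqref{hR} is $2^{-d}$ times an integral over $\RR^d$. For $l\le i<l'$,
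\[
r_l+r_{l'}=\frac{(z_l-z_{l'})(z_lz_{l'}-1)}{2z_lz_{l'}} .
\]
The integrand therefore belongs to the class $\mathcal A_{d,0}$ of Lemma \ref{Lres}. Applying that lemma $d$ times expresses $\bar h_{j,i}$ as a rational polynomial in $\ii\pi$ of degree at most $d$. It is real, so (i) follows.

\emph{Even $j$.} Let $\mathfrak M=\{\bx:x_l\ne\pm1,\ x_l\ne x_{l'}\text{ for }l\ne l'\}$, which is the moduli space $\mathfrak M_{0,d+3}$. We use Brown's theorem \cite[Theorem 1.1 and Section 8]{Br}: if a regular $d$-form on $\mathfrak M$, defined over $\QQ$, is absolutely integrable over a connected component of $\mathfrak M(\RR)$, then its integral is a rational linear combination of $1$ and multiple zeta values of weight at most $d$.

In the variables $x_l=\epsilon_lr_l$, the integrand of \eqref{hR} is such a form. Up to a null set, the domain is a finite union of components. This proves (ii). Part (iii) is proved in Appendix \ref{A2}, which completes the proof of Theorem \ref{T3}.\qed

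\appendix
\section{Analytic computations}

\subsection{Integration by residues}

Fix signs $\epsilon_l$ and put $z_l=\epsilon_le^{u_l}$. Let $\mathcal A_{r,w}$ consist of the finite sums of terms $p(u_1,\dots,u_r,\ii\pi)R(z_1,\dots,z_r)$. Here $p$ is a polynomial over $\QQ$ of degree at most $w$. The function $R$ is rational over $\QQ$, and its denominator is a product of factors
\begin{equation}\label{fac}
z_l,\qquad z_l\pm1,\qquad z_l-z_{l'},\qquad z_lz_{l'}-1 .
\end{equation}

\begin{lemma}\label{Lres}
If $f\in\mathcal A_{r,w}$ is integrable over $\RR^r$, then $\int_\RR f\dd u_r$ agrees almost everywhere with an integrable element of $\mathcal A_{r-1,w+1}$.
\end{lemma}

\begin{proof}
Fix generic $u_1,\dots,u_{r-1}$ for which $f$ is integrable in $u=u_r$, and write $f=\sum_pu^pR_p(z_r)$. Integrability at $\pm\infty$ forces each $R_p$ to vanish at $0$ and at $\infty$. The poles of the $R_p$ satisfy $z_r\in\{\pm1,z_l,1/z_l\}$, so they lie in $\{0,\pm u_l\}+\ii\pi\mathbb Z$. Being integrable, $f$ itself has no real pole, and we may move the line of integration to $\operatorname{Im}u=\pi/2$.

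The function
\[
\tilde f(u)=\sum_p\frac{(2\pi\ii)^{p+1}}{p+1}B_{p+1}\Big(\frac u{2\pi\ii}\Big)R_p(z_r)
\]
belongs to $\mathcal A_{r,w+1}$, decays exponentially, and satisfies $\tilde f(u+2\pi\ii)-\tilde f(u)=2\pi\ii f(u)$. So $\int f\dd u$ is minus the sum of the residues of $\tilde f$ with $\operatorname{Im}u\in\{\pi,2\pi\}$.

Substituting $z_r=\pm1$ or $z_r=z_l^{\pm1}$ into a factor \eqref{fac} that does not then vanish gives a product of such factors, up to a monomial and a rational constant. Hence each residue lies in $\mathcal A_{r-1,w+1}$. Their sum is integrable by Fubini's theorem.
\end{proof}

\subsection{The facet constant for three half-spheres}\label{A2}

Let $j=3$, so that $\mu_3=1/(3\sqrt{2\pi})$. Sum \eqref{hdef} over $i$, use \eqref{tot}, and insert
\[
\sqrt{\det M}=(2\pi)^{-3/2}\det M\int_{\RR^3}e^{-\bb^\top M\bb/2}\dd\bb .
\]
The Cauchy--Binet formula gives
\begin{equation}\label{c3}
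c_{d,3}=\frac{(d-1)(d-2)(3\sqrt{2\pi})^d}{(2\pi)^3}\int_{\RR^3}W^{d-3}\det N\dd\bb .
\end{equation}
Here $Q=\mathbf 1\mathbf 1^\top+\bb\bb^\top$ with $\mathbf 1=(1,1,1)^\top$, and
\[
W=\int_{\RR^3_+}e^{-\bxi^\top Q\bxi/2}\dd\bxi,\qquad N=\int_{\RR^3_+}\bxi\bxi^\top e^{-\bxi^\top Q\bxi/2}\dd\bxi=-2\,\partial_QW,
\]
where $\partial_Q$ is the gradient on symmetric matrices.

For a general $Q$ put $c_\nu=\sqrt{Q_{\nu\nu}}$, $\Pi=c_1c_2c_3$, $\Delta=\det Q$ and $S=\Pi+c_1Q_{23}+c_2Q_{13}+c_3Q_{12}$. If $Q$ is positive definite and $S>0$, the Euler--Lagrange formula for the solid angle of a trihedral cone \cite{E} gives
\[
W=\sqrt{2\pi}\,\frac{\arctan(\sqrt\Delta/S)}{\sqrt\Delta}=\sqrt{2\pi}\Big(\frac1S-\frac\Delta{3S^3}+O(\Delta^2)\Big).
\]
Both sides are smooth near our singular $Q$, at which $S>0$. So at that point
\[
W=\frac{\sqrt{2\pi}}S,\qquad N=\frac{2\sqrt{2\pi}}{S^2}\Big(\partial_QS+\frac{\adj Q}{3S}\Big),\qquad\adj Q=(\mathbf 1\times\bb)(\mathbf 1\times\bb)^\top .
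\]

Let $\theta_1=\arctan b_3-\arctan b_2$, and cyclically. Put
\[
\bs=(\sin\theta_\nu)_\nu,\qquad Z=\mathbf 1\mathbf 1^\top+\diag(\cos\theta_\nu),\qquad\Sigma=S/\Pi=1+\sum_\nu\cos\theta_\nu .
\]
Differentiating $S$ gives
\[
\diag(c_\nu)\,N\diag(c_\nu)=\frac{\sqrt{2\pi}\,\Pi}{S^2}\Big(Z+\frac{2\,\bs\bs^\top}{3\Sigma}\Big).
\]
Since $\theta_1+\theta_2+\theta_3=0$, we have $\sin\theta_1\sin\theta_2=\cos\theta_1\cos\theta_2-\cos\theta_3$ (and cyclically) and $\sum\cos^2\theta_\nu=1+2\prod\cos\theta_\nu$. Expanding with these identities,
\[
\det Z=\tfrac12\Sigma(\Sigma-2),\qquad\bs^\top(\adj Z)\bs=\tfrac12\Sigma^2(4-\Sigma).
\]
The matrix in brackets thus has determinant $\Sigma(\Sigma+2)/6$, and
\[
\det N=(2\pi)^{3/2}\frac{S+2\Pi}{6\,\Pi S^5}.
\]

Now put $b_1=\sinh(x_2+x_3-x_1)$, and cyclically. Then $\mathrm d\bb=4\Pi\dd\bx$, and the addition formulas give
\[
S=4\prod_\nu\cosh x_\nu,\qquad4\Pi=\cosh(x_1+x_2+x_3)+\sum_{\text{cyclic}}\cosh(3x_1-x_2-x_3).
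\]
The part of $S+2\Pi$ that is even in each $x_\nu$ is therefore $2\prod_\nu\cosh x_\nu\sum_\nu\cosh^2x_\nu$. Let
\[
k_r=\int_\RR\cosh^{-r}x\dd x=\sqrt\pi\,\frac{\Gamma(r/2)}{\Gamma((r+1)/2)},
\]
so that $k_{d-1}=\frac d{d-1}k_{d+1}$. We obtain
\[
\int_{\RR^3}W^{d-3}\det N\dd\bb=\frac{2(2\pi)^{d/2}}3\int_{\RR^3}\frac{S+2\Pi}{S^{d+2}}\dd\bx=\frac{(2\pi)^{d/2}}{4^{d+1}}\,k_{d+1}^2k_{d-1}.
\]
By \eqref{c3}, $c_{d,3}=\frac{d(d-2)}{32\pi^3}(\frac{3\pi}2)^dk_{d+1}^3$, which is Theorem \ref{T3}(iii).\qed

\end{document}
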